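\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tor}{\mathsf{t}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Generic and random functions are essentially indecomposable]{Generic and Random Functions Have Essentially Indecomposable Multi-Parameter Persistent Homology}
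\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indecomposability is known to be generic among abstract multi-parameter persistence modules. We show that it is also typical for the persistent homology of rough data, in the sense of category and in the sense of measure. Let $X$ be a compact connected triangulated $d$-manifold, and let $n\ge2$ and $k<d$. For a generic continuous or H\"older function $X\to\R^n$, the persistent homology in degree $k$ has one indecomposable summand containing every class that dies, and at most $\beta_k(X)$ other summands. It is indecomposable if $k=0$ or $\beta_k(X)=0$. The same holds almost surely for a family of stationary Gaussian fields on the torus, for all $d$, all $n\ge 2$ and all H\"older exponents in $(0,1)$. We also prove that the degree-zero persistent homology of Brownian motion in $\R^n$ is almost surely indecomposable for $n\ge6$. Examples show that the extra summands can be stable under uniform perturbations, that genericity fails in $C^1$, and that positively correlated planar Brownian motion almost surely splits into arbitrarily many summands.
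\end{abstract}

\maketitle

\section{Introduction}

A continuous function $f:X\to\R^n$ filters $X$ by its sublevel sets, and the homology of this filtration is an $n$-parameter persistence module $H_k(f)$. When $n=1$, its indecomposable summands are the bars of the barcode, and each describes one feature of $f$. When $n\ge2$, Bauer and Scoccola \cite{BS25} proved that indecomposables are dense among finitely presentable modules and that nearly indecomposable modules form an open set. In the complete metric space of modules constructed in \cite{BGS26}, this makes indecomposability a generic property of limits of finitely presentable modules.

This is a theorem about modules. Its proof joins summands by long thin pieces that run through the parameter space, and a small perturbation of a function on a fixed space need not be able to produce such pieces. Two questions therefore remain.
\begin{enumerate}
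\item[$(i)$] How does the persistent homology of a generic \emph{function} decompose?
\item[$(ii)$] How does a \emph{random} persistence module decompose, for natural probability measures?
\end{enumerate}
Question $(ii)$ is posed in \cite{BS25}. For random point samples, Alonso and Kerber \cite{AK23} showed that many summands in degree zero are intervals. Alonso, Kerber and Skraba \cite{AKS24} showed that with high probability some summand is not an interval, and asked what happens for Gaussian random fields. Large indecomposables have been realized by specially constructed filtrations \cite{BE18,BC21}. These results do not say whether typical data can have indecomposable homology.

This paper contains three main theorems. Theorem~\ref{thm:A} answers question $(i)$. Theorems~\ref{thm:B} and~\ref{thm:C} answer question $(ii)$ for Gaussian fields of Weierstrass type and for Brownian motion in at least six dimensions.

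\parhead{Contributions}
Let $X$ be a compact connected combinatorial manifold of dimension $d\ge1$, possibly with boundary. Homology has coefficients in an arbitrary field $\kk$, and $\beta_k(X)=\dim H_k(X)$. We set
\[
X_q=\{x\in X: f_i(x)<q_i\text{ for all }i\},\qquad H_k(f)(q)=H_k(X_q).
\]
An element of a persistence module $M$ is \emph{torsion} if some structure map sends it to zero. The torsion elements form a submodule $\tor M$. We call $M$ \emph{essentially indecomposable} if $\tor M\neq0$ and, whenever $M=A\oplus B$, one of $A$ and $B$ is torsion-free.

Let $C^0(X,\R^n)$ be the Banach space of continuous functions. For $0<\alpha<1$, let $C^\alpha(X,\R^n)$ be the closure of the Lipschitz functions in the $\alpha$-H\"older norm.

\begin{mainthm}\label{thm:A}
Let $n\ge2$ and $0\le\alpha<1$. For every $f$ in a residual subset of $C^\alpha(X,\R^n)$, the module $H_0(f)$ is indecomposable and $H_k(f)$ is essentially indecomposable for all $0\le k<d$.
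\end{mainthm}

For the second theorem, let $\T^d=\R^d/\Z^d$. Let $G$ be a centered Gaussian random element of $C^0(\T^d,\R^n)$ with full support and $\EE\Lip(G)<\infty$. An example is
\[
G(x)=\sum_{\omega\in\Z^d}e^{-|\omega|}\big(\xi_\omega\cos(2\pi\,\omega\cdot x)+\xi'_\omega\sin(2\pi\,\omega\cdot x)\big),
\]
with independent standard Gaussian vectors $\xi_\omega,\xi'_\omega\in\R^n$. Given an integer $b\ge2$, an exponent $0<\nu<1$, and independent copies $G_j$ of $G$, the \emph{Weierstrass field} is
\[
F(x)=\sum_{j\ge0}b^{-j\nu}\,G_j(b^jx).
\]
This is a Gaussian version of the random Weierstrass functions of \cite{Hun98}. It has full support, and it is stationary if $G$ is.

\begin{mainthm}\label{thm:B}
Let $n\ge2$, let $u:\T^d\to\R^n$ be $\nu$-H\"older, and let $f=u+F$. Almost surely, $H_0(f)$ is indecomposable and $H_k(f)$ is essentially indecomposable for all $0\le k<d$.
\end{mainthm}

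Since $G$ can be rescaled, the noise $F$ added to the signal $u$ may be arbitrarily weak. The third theorem concerns Wiener measure.

\begin{mainthm}\label{thm:C}
Let $n\ge6$, let $B:[0,1]\to\R^n$ be standard Brownian motion, and let $u:[0,1]\to\R^n$ be Lipschitz. Almost surely, $H_0(u+B)$ is indecomposable.
\end{mainthm}

Essential indecomposability leaves very little room for summands.

\begin{corollary}\label{cor:count}
In Theorems~\ref{thm:A} and~\ref{thm:B}, $H_k(f)$ is a direct sum of at most $1+\beta_k(X)$ indecomposables, and one of them contains all torsion. In particular, $H_k(f)$ is indecomposable if $\beta_k(X)=0$.
\end{corollary}

For example, a generic function from a cube to $\R^2$ has indecomposable persistent homology in every degree below the dimension. The next result shows that none of the following can be dropped: the term $\beta_k(X)$, the roughness of the functions, and some hypothesis on the Gaussian measure.

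\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item On the annulus $X=S^1\times[0,1]$, there is an open ball in $C^0(X,\R^2)$ in which $H_1(f)$ always has a non-zero torsion-free summand, and generically has exactly two indecomposable summands.
\item For all $m,n\ge1$, there is a non-empty open subset of $C^1([0,1],\R^n)$ on which $H_0(f)$ is a direct sum of more than $m$ non-zero modules.
\item If $B:[0,1]\to\R^2$ is Brownian motion with correlation in $(0,1)$, then almost surely $H_0(B)$ splits into arbitrarily many non-zero summands.
\end{enumerate}
\end{proposition}

\parhead{Discussion}
In one parameter, the barcode of a Brownian path separates infinitely many features \cite{Bar19,Per21}. Theorem~\ref{thm:C} says that, with six or more independent channels, decomposition separates none. Proposition~\ref{prop:limits}(1) shows that Theorem~\ref{thm:A} is not a formal consequence of \cite{BS25}, since some decompositions that are unstable for modules are stable for functions. All our theorems concern exact decompositions. They support working with approximate ones, as proposed by Bjerkevik \cite{Bje25}.

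We borrow several ideas. Joining large summands through small features, and carrying a decomposition across an interleaving, both come from \cite{BS25}. A fixed configuration that recurs in a random sample is used in \cite{AKS24}. The exploration in Lemma~\ref{lem:rises} is a one-sided form of the Dalang--Walsh algorithm \cite{DW93}, whose escape probabilities are studied in \cite{DM17}. The new ingredient for Theorems~\ref{thm:A} and~\ref{thm:B} is a pattern covering all of $X$ that forces the matrix of any endomorphism to have constant diagonal. This property survives uniform perturbations of a fixed relative size, so it applies to self-similar noise, whose critical values are not separated at any scale.

The proof of Theorem~\ref{thm:B} uses the periodicity of the terms of $F$, and does not cover fractional Brownian fields. We also do not settle standard Brownian motion for $2\le n\le5$.

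\parhead{Structure of the paper}
Section~\ref{sec:background} fixes notation. Sections~\ref{sec:generic}, \ref{sec:gaussian} and~\ref{sec:brownian} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:consequences} proves Corollary~\ref{cor:count} and Proposition~\ref{prop:limits}.

\section{Background}\label{sec:background}

\parhead{Conventions}
For $p,q\in\R^n$, both $p\le q$ and $p<q$ are meant in every coordinate. We write $|q|$ for the maximum norm and $\langle q\rangle=q_1+\dots+q_n$. A real number $t$ also denotes the vector $(t,\dots,t)$. The manifold $X$ carries the path metric of a fixed triangulation, and $\T^d$ its flat metric. Simplices are oriented, and $[\tau:\sigma]$ is the coefficient of $\sigma$ in $\partial\tau$.

\parhead{Persistence modules}
A persistence module is a functor from the poset $\R^n$ to $\kk$-vector spaces. We use one letter for an element of $M(q)$ and for its images under structure maps, and we say at which index an identity holds. A module is \emph{$\eps$-trivial} if all maps $M(q)\to M(q+\eps)$ vanish. Decompositions $M=A\oplus B$ correspond to idempotent endomorphisms.

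Let $M=H_k(f)$. Then $\tor M(q)$ is the kernel of $H_k(X_q)\to H_k(X)$. Since cycles are compact, each element of $M(q)$ comes from $M(q-\eps)$ for some $\eps>0$. The maps $M(p)\to M(q)$ with $p<q$ have finite rank \cite{CL11}. So $M$ is the lower semicontinuous representative of an object of the observable category of \cite{BGS26}, which is the reason for using open sublevel sets.

\parhead{Simplicial models}
Let $K$ triangulate $X$, and let $h$ be a function from the simplices of $K$ to $\R^n$ that is monotone with respect to inclusion. Set $K_q=\{\sigma:h(\sigma)<q\}$. Every $x\in X$ is uniquely a convex combination, with positive weights, of the barycenters of a flag $\sigma_0\subsetneq\dots\subsetneq\sigma_m$. We call $\sigma_0$ the \emph{base} of $x$, and let $\hat h(x)$ be the same convex combination of the $h(\sigma_i)$.

For a subcomplex $Z$, let $O_Z$ be the open set of points whose base lies in $Z$. Shrinking to zero the weights of the simplices outside $Z$ gives a deformation retraction of $O_Z$ onto $Z$. It preserves the base and, as $h$ is monotone, does not increase $\hat h$.

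If $\|f-\hat h\|_\infty\le\delta$, then $K_{q-\delta}\subseteq X_q\subseteq\{\hat h<q+\delta\}\subseteq O_{K_{q+\delta}}$. Inclusion and retraction therefore give natural maps
\[
H_k(K_{q-\delta})\longrightarrow M(q)\xrightarrow{\ r\ }H_k(K_{q+\delta}),
\]
and these form a $\delta$-interleaving. That is, both composites are structure maps.

\section{Generic functions are essentially indecomposable}\label{sec:generic}

We first state the Pattern Lemma, which is a deterministic criterion for essential indecomposability. We then deduce Theorem~\ref{thm:A}, and finally prove the lemma. Throughout, $n\ge2$ and $0\le k<d$ are fixed, and $\delta_0=1/(100n)$.

\subsection{Patterns}
Let $K$ be the barycentric subdivision of a triangulation $K^\circ$ of $X$. We call the $(k+1)$-simplices of $K$ \emph{cells} and its $k$-simplices \emph{facets}. A facet is a \emph{wall} if it lies in the $k$-skeleton of $K^\circ$. Two simplices of $K$ are \emph{near} if they lie in simplices of $K^\circ$ that intersect.

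A \emph{coloring} is a function $\kappa$ from cells to $\{1,\dots,N\}$ that separates distinct near cells. A \emph{marker} is a subcomplex of $K$, possibly empty, contained in the $k$-skeleton of $K^\circ$. Given these, set $L=10N$ and define the \emph{pattern} $g=(g_1,g_2,\dots,g_2)$ by
\[
(g_1,g_2)(\sigma)=
\begin{cases}
(0,0)&\text{if }\dim\sigma<k,\\
(0,L)&\text{if $\sigma$ is a wall},\\
(L,0)&\text{if $\sigma$ is a facet and not a wall},\\
(3L+\kappa(\sigma),\,3L-\kappa(\sigma))&\text{if $\sigma$ is a cell},\\
(4L,4L)&\text{if }\dim\sigma>k+1,
\end{cases}
\]
except that $g_1=-1$ on the marker. The pattern is monotone. For cells $\tau,\tau'$,
\begin{equation}\label{eq:antichain}
g(\tau')\le g(\tau)+\tfrac12\quad\text{implies}\quad\kappa(\tau')=\kappa(\tau).
\end{equation}

\begin{definition}
Let $0<\delta\le\delta_0$. A \emph{model} of $f$ with error $\delta$ is a monotone function $h=c+g$ on $K$, where $g$ is a pattern, such that $\|f-\hat h\|_\infty\le\delta$ and $|c(\sigma)-c(\sigma')|\le\delta_0$ whenever $\sigma$ and $\sigma'$ are near.
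\end{definition}

Fix a model and let $M=H_k(f)$. If $\tau$ is a cell and $q\ge h(\tau)-3L/2$, then $\partial\tau$ lies in $K_{q-\delta}$, so it defines a class $z_\tau\in M(q)$. This class vanishes in $M(h(\tau)+2\delta)$. These classes account for all deaths:

\begin{lemma}\label{lem:death}
Let $y\in M(q)$ vanish in $M(q+t)$, where $0\le t\le L+1$. Then, in $M(q+2\delta)$, the element $y$ is a linear combination of classes $z_\tau$ with $h(\tau)<q+t+\delta$.
\end{lemma}
\begin{proof}
A cycle representing $r(y)$ in $K_{q+\delta}$ equals $\sum a_\tau\partial\tau$ for cells $\tau$ in $K_{q+t+\delta}$. Each of these has $h(\tau)-3L/2\le q$. Now map to $M(q+2\delta)$.
\end{proof}

Let $e$ be an endomorphism of $M$. Applying the lemma to $ez_\tau\in M(h(\tau)-L)$ gives scalars $E_{\tau'\tau}$ such that
\begin{equation}\label{eq:matrix}
\begin{gathered}
ez_\tau=\sum_{\tau'}E_{\tau'\tau}\,z_{\tau'}\quad\text{in $M(q)$, for all }q\ge h(\tau)-L+1,\\
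E_{\tau'\tau}=0\quad\text{unless}\quad h(\tau')<h(\tau)+3\delta.
\end{gathered}
\end{equation}
Any $E$ satisfying \eqref{eq:matrix} is called a \emph{matrix of $e$}.

\begin{definition}
A \emph{potential} for the model is a real function $\Psi$ on cells with $|\Psi(\tau)-\langle h(\tau)\rangle|\le\frac12$ such that, for every matrix $E$ of every endomorphism, $E_{\tau'\tau}\ne0$ and $\tau'\neq\tau$ imply $\Psi(\tau')<\Psi(\tau)$.
\end{definition}

\begin{lemma}[Pattern Lemma]\label{lem:pattern}
Suppose that $f$ has a model with a potential, and let $M=H_k(f)$.
\begin{enumerate}
\item We have $\tor M\ne0$. For every idempotent $e$, one of $e(\tor M)$ and $(1-e)(\tor M)$ is $1$-trivial.
\item If $k=0$, then $M\to M/\tor M$ has no section.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:criterion}
Suppose that $f/a$ has a model with a potential for arbitrarily small $a>0$. Then $H_k(f)$ is essentially indecomposable. If $k=0$, it is indecomposable.
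\end{corollary}
\begin{proof}
Let $e$ be an idempotent of $M=H_k(f)$. After possibly replacing $e$ by $1-e$, the module $e(\tor M)$ is $a$-trivial for arbitrarily small $a$. Each element of $\tor M(q)$ comes from $\tor M(q-a)$ for all small $a$. Hence $e(\tor M)=0$, and the image of $e$ is torsion-free.

Let $k=0$ and $M=A\oplus B$, with $B$ non-zero and torsion-free. Then $M/\tor M=A/\tor M\oplus B$ is a submodule of the constant module $\kk$, and any two non-zero submodules of the latter intersect non-trivially. So $B\to M/\tor M$ is an isomorphism, contradicting Lemma~\ref{lem:pattern}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Fix $k$ and $\eps>0$. Consider the set of $f$ such that $f/a$ has a model with a potential for some $a<\eps$. By Corollary~\ref{cor:criterion}, it suffices to show that the interior of this set is dense. So let $u$ be Lipschitz.

Let $K^\circ$ be the $m$th edgewise subdivision \cite{EG00} of the given triangulation. Its simplices belong to finitely many shapes, scaled by $1/m$, and each meets a bounded number of others. Greedy coloring therefore gives a coloring with $N$ independent of $m$. We take the empty marker.

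Let $a=A/m$, with $A$ independent of $m$ and so large that $u/a$ varies by at most $\delta_0/2$ on the union of any two intersecting simplices of $K^\circ$. Let $c(\sigma)$ be the coordinatewise maximum of $u/a$ on $\sigma$. Then $h=c+g$ is monotone. Change $c$ on cells by less than $\delta_0/4$ so that the numbers $\langle h(\tau)\rangle$ become distinct. This preserves monotonicity. Choose $\delta\le\delta_0$ so that any two of these numbers differ by more than $3n\delta$.

If $\|f/a-\hat h\|_\infty\le\delta$, then $h$ is a model of $f/a$. By \eqref{eq:matrix}, the function $\Psi(\tau)=\langle h(\tau)\rangle$ is a potential. So, for large $m$, the function $a\hat h$ is an interior point of our set.

Finally, $v=a\hat h-u$ satisfies $\|v\|_\infty=O(1/m)$. It also satisfies $\Lip(v)=O(1)$, because $a\hat h$ is affine on simplices of finitely many shapes at scale $1/m$, and varies by $O(1/m)$ on each. The $\alpha$-H\"older seminorm of $v$ is at most $(2\|v\|_\infty)^{1-\alpha}\Lip(v)^\alpha$. Thus $a\hat h\to u$ in $C^\alpha$ as $m\to\infty$. \qed

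\subsection{Proof of the Pattern Lemma}
We show that every matrix has constant diagonal, and then use the potential to treat it as a triangular matrix. Fix a model, an endomorphism $e$, and a matrix $E$ of $e$.

Let $\sigma$ be a facet that is contained in no cell of $K_{q+\delta}$. Let $\sigma^*:M(q)\to\kk$ send $y$ to the coefficient of $\sigma$ in a cycle representing $r(y)$. This is well defined and compatible with structure maps, and it is zero if $\sigma\notin K_{q+\delta}$.

\begin{lemma}\label{lem:pairing}
Let $\tau_0,\tau$ be cells and $\sigma$ a facet, with $|c(\tau)-c(\tau_0)|\le1$ and $|c(\sigma)-c(\tau_0)|\le2N$. Let $p=c(\tau_0)+5L/2$. Then $\sigma^*$ is defined on $M(p)$, and
\[
\sigma^*(ez_\tau)=\sum_{\tau'}E_{\tau'\tau}[\tau':\sigma].
\]
\end{lemma}
\begin{proof}
A cell containing $\sigma$ has $h_1\ge c_1(\tau_0)-2N-\delta_0+3L>p_1+\delta$, so $\sigma^*$ is defined. Since $p\ge h(\tau)-L+1$, we can apply $\sigma^*$ to \eqref{eq:matrix}, and $\sigma^*(z_{\tau'})=[\tau':\sigma]$.
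\end{proof}

We now define certain chains, called \emph{clusters}, and say which facets of $K$ are \emph{transverse} to them.
\begin{enumerate}
\item[(a)] If $k+2\le d$, a cluster is the boundary of a $(k+2)$-simplex of $K$. All facets are transverse to it.
\item[(b)] If $k+1=d$, the fundamental chain of a subdivided $d$-simplex of $K^\circ$ is a cluster. Its boundary consists of walls. The facets that are not walls are transverse to it.
\item[(c)] If $k+1=d$, each cell has exactly one wall. If two cells $\tau_1,\tau_2$ share a wall, the chain $\tau_1\pm\tau_2$ in whose boundary this wall cancels is a cluster. Its boundary contains no wall. All walls are transverse to it.
\end{enumerate}
Two cells are \emph{linked} if they belong to one cluster and share a facet transverse to it. That facet then lies in exactly two cells of the cluster, and cancels in its boundary.

Any two cells are joined by a chain of links. Indeed, any two $d$-simplices of a connected manifold are joined by a sequence of $d$-simplices in which consecutive ones share a $(d-1)$-face. If $k+1=d$, such consecutive simplices are linked. If $k+2\le d$, they have a cell in common, and the cells in a single $d$-simplex are joined by clusters of type (a).

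\begin{lemma}\label{lem:cluster}
Let $\gamma=\sum a_\tau\tau$ be a cluster containing the cell $\tau_0$. Let $\sigma$ be a transverse facet with $|c(\sigma)-c(\tau_0)|\le2N$. Then
\begin{equation}\label{eq:cluster}
\sum_{\tau,\tau'}a_\tau E_{\tau'\tau}[\tau':\sigma]=0.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pairing}, the left side is $\sigma^*(e[\partial\gamma])$, computed in $M(p)$. In case (a), $\partial\gamma=0$. In case (b), the class $[\partial\gamma]$ is already defined at $q=c(\tau_0)+(1,L+1,\dots,L+1)$, and $h_1(\sigma)\ge c_1(\tau_0)+8N$. In case (c), it is defined at $q=c(\tau_0)+(L+1,1,\dots,1)$, and $h_2(\sigma)\ge c_2(\tau_0)+8N$. In both cases $e[\partial\gamma]$ comes from $M(q)$ and $\sigma\notin K_{q+\delta}$, so $\sigma^*$ vanishes on it.
\end{proof}

\begin{lemma}\label{lem:diagonal}
All diagonal entries of $E$ are equal.
\end{lemma}
\begin{proof}
Let $\tau_1,\tau_2$ be linked through the cluster $\gamma$ and the facet $\sigma$. In a non-zero term of \eqref{eq:cluster}, the cell $\tau'$ contains $\sigma$, so it is near $\tau$. By \eqref{eq:matrix} and \eqref{eq:antichain} the two have the same color, so $\tau'=\tau$. Only two terms remain. As $a_{\tau_1}[\tau_1:\sigma]=-a_{\tau_2}[\tau_2:\sigma]\neq0$, they give $E_{\tau_1\tau_1}=E_{\tau_2\tau_2}$.
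\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
(1) If $\sigma$ is a facet of a cell $\tau$, then $\sigma^*(z_\tau)=\pm1$ at the index $c(\tau)+5L/2$. So $\tor M\ne0$.

Let $e$ be idempotent, and let $\lambda$ be the common diagonal entry of $E$. Since $I-E$ is a matrix of $1-e$, we may assume that $\lambda\ne1$. Let
\[
T=\{\tau: ez_\tau\ne0\text{ in }M(h(\tau)-1-3\delta)\}.
\]

\smallskip\noindent\emph{The set $T$ is empty.}
Otherwise, choose $\tau\in T$ minimizing $\Psi$. Suppose first that $ez_\tau\ne0$ in $M(h(\tau)-1)$. Applying $e$ to \eqref{eq:matrix} at this index gives
\[
(1-\lambda)\,ez_\tau=\sum_{\tau'\ne\tau}E_{\tau'\tau}\,ez_{\tau'}.
\]
So some $\tau'\ne\tau$ with $E_{\tau'\tau}\neq0$ has $ez_{\tau'}\ne0$ at $h(\tau)-1>h(\tau')-1-3\delta$. Then $\tau'\in T$ and $\Psi(\tau')<\Psi(\tau)$, a contradiction.

Suppose instead that $ez_\tau=0$ in $M(h(\tau)-1)$. By Lemma~\ref{lem:death} with $q=h(\tau)-1-5\delta$ and $t=5\delta$, the non-zero element $ez_\tau$ of $M(h(\tau)-1-3\delta)$ is a combination of classes $z_{\tau'}$ with $h(\tau')<h(\tau)-1+\delta$. It is fixed by $e$, so one of these has $ez_{\tau'}\ne0$ at $h(\tau)-1-3\delta>h(\tau')-4\delta$. Then $\tau'\in T$ and $\Psi(\tau')<\Psi(\tau)+1-n(1-\delta)<\Psi(\tau)$, again a contradiction.

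\smallskip\noindent\emph{The module $e(\tor M)$ is $2\delta$-trivial.}
Suppose that $y=ey\in\tor M(q)$ is non-zero at $q+2\delta$. Adding a multiple of $\delta$ to $q$, we may assume that $y$ vanishes at $q+3\delta$. By Lemma~\ref{lem:death}, some cell with $h(\tau)<q+4\delta$ has $ez_\tau\ne0$ at $q+2\delta>h(\tau)-2\delta$. This cell lies in $T$, which is impossible.

\smallskip
(2) Here facets are vertices and cells are edges. Let $u_0$ be a vertex minimizing $h_1+h_2$, with minimum $m$. Choose an adjacent vertex $u_1$ so that exactly one of $u_0,u_1$ is a wall. Let $q^j=h(u_j)+2\delta$, and let $p$ be the coordinatewise maximum of $q^0$ and $q^1$. Then $p_1+p_2\le m+L+2$, whereas every edge has $h_1+h_2\ge m+5L-1$. So $K_{p+\delta}$ has no edges.

A section would give classes in $M(q^0)$ and $M(q^1)$ that map to $1\in H_0(X)$ and agree in $M(p)$. Applying $r$, we find a vertex $u$ lying in both $K_{q^0+\delta}$ and $K_{q^1+\delta}$. But $h_i(u_1)\le h_i(u_0)-L+1$ for $i=1$ or $i=2$. Hence $h_1(u)+h_2(u)<m-L+1+6\delta<m$, a contradiction.
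\end{proof}

\section{Weierstrass fields are essentially indecomposable}\label{sec:gaussian}

A Weierstrass field has models at infinitely many scales. However, their error is much larger than the gaps between the values $\langle h(\tau)\rangle$, so these values no longer give a potential. We construct one from the exact birth values of the cycles in the marker. Fix $k<d$, and let $\delta=\delta_0$ throughout this section.

\subsection{Periodic patterns}
Triangulate $\T^d$ by affine simplices of diameter less than $1/10$. Give the cells of the barycentric subdivision the distinct colors $1,2,4,8,\dots$. As marker, take the boundary of one $(k+1)$-simplex $\bar\Delta$ of the triangulation. Let $\bar g$ be the resulting pattern.

For $j\ge1$, pull back all of this, including orientations, along $x\mapsto b^jx$. We obtain $K^\circ$, $K$, a coloring, and a pattern $g$, all invariant under the group $\Gamma=b^{-j}\Z^d/\Z^d$. Two cells have the same color exactly when they differ by an element of $\Gamma$. The marker is the disjoint union of the spheres $Z=\partial\Delta$, where $\Delta$ ranges over the lifts of $\bar\Delta$. The sets $O_Z$ have disjoint closures, and on the facets of $Z$ the pattern equals $g_*=(-1,L,\dots,L)$.

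To each cell $\tau$ we assign a lift $\Delta(\tau)$, together with chains of links from $\tau$ to every cell of $\Delta(\tau)$. We make these choices once, $\Z^d$-equivariantly, in the universal cover, and then rescale and project. Thus $\Delta(\tau+v)=\Delta(\tau)+v$ for $v\in\Gamma$. Let $R(\tau)$ be the set of simplices near a cell of one of these chains. There is $D\ge1$, independent of $j$ and $\tau$, such that the union of $R(\tau)$ has diameter at most $Db^{-j}$.

Call a model $h=c+g$ on $K$ \emph{flat} if $c$ varies by at most $\delta$ on each $R(\tau)$.

For a sphere $Z=\partial\Delta$, let $z$ be the boundary of the fundamental chain of $\Delta$. Call $q$ \emph{admissible for $Z$} if $[z]\in H_k(O_Z)$ lies in the image of $H_k(O_Z\cap X_q)$. Set
\[
\psi_Z(f)=\inf\{\langle q\rangle: q\text{ is admissible for }Z\}.
\]
This is a real number, it is monotone in $f|_{O_Z}$, and $\psi_Z(f+t)=\psi_Z(f)+nt$ for $t\in\R$. In particular, it is continuous in $f$. Also $\psi_Z(f/a)=\psi_Z(f)/a$ for $a>0$.

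\begin{lemma}\label{lem:potential}
If $f$ has a flat model on $K$ and the numbers $\psi_Z(f)$ are pairwise distinct, then this model has a potential.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:B}}
By Corollary~\ref{cor:criterion} and Lemma~\ref{lem:potential}, the following two claims suffice.

\smallskip\noindent\emph{Claim 1. There is $A>0$ such that, almost surely, $f/a_j$ has a flat model for infinitely many $j$, where $a_j=Ab^{-j\nu}$.}

Extend $(G_j)$ to an independent, identically distributed sequence indexed by $\Z$. Let $[u]_\nu$ be the H\"older seminorm of $u$, and set
\[
\Theta_j=D^\nu[u]_\nu+D\sum_{l\ge1}b^{-l(1-\nu)}\Lip(G_{j-l})+\sum_{l\ge1}b^{-l\nu}\|G_{j+l}\|_\infty.
\]
This variable is almost surely finite and is independent of $G_j$. Choose $A$ with $\PP(\Theta_0\le A\delta/3)>0$. As $G$ has full support, the event
\[
\Theta_j\le A\delta/3\quad\text{and}\quad\|G_j-A\hat{\bar g}\|_\infty\le A\delta/3
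\]
has positive probability. By the ergodic theorem for the shift, it almost surely occurs for infinitely many $j\geq 1$.

Suppose that it occurs, and let $u_j(x)=u(x)+\sum_{0\le i<j}b^{-i\nu}G_i(b^ix)$. Then $u_j/a_j$ varies by at most $\delta/3$ on sets of diameter $Db^{-j}$. After division by $a_j$, the $j$th term of $F$ is within $\delta/3$ of $\hat g$, and the sum of the later terms is at most $\delta/3$ in norm. Let $c(\sigma)$ be the coordinatewise maximum of $u_j/a_j$ on $\sigma$. Then $c+g$ is a flat model of $f/a_j$.

\smallskip\noindent\emph{Claim 2. Almost surely, $\psi_Z(f)\ne\psi_{Z'}(f)$ for all $j$ and all distinct spheres $Z,Z'$ of level $j$.}

As $G$ has full support, its Cameron--Martin space is dense in $C^0(\T^d,\R^n)$ \cite[Section~3.6]{Bog98}. So it contains a function $\phi$ with $\phi\ge1$ on $O_Z$ and $\phi\le0$ on $O_{Z'}$. Write $G_0=\xi\phi+G'$, where $\xi$ is a non-degenerate real Gaussian variable independent of $G'$. Conditionally on $G'$ and the other $G_i$, the difference $\psi_Z(f)-\psi_{Z'}(f)$ is strictly increasing in $\xi$. It therefore vanishes with probability zero, and there are only countably many pairs $Z,Z'$. \qed

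\subsection{Proof of Lemma~\ref{lem:potential}}
Write $\psi_Z=\psi_Z(f)$, and let $h(Z)$ be the coordinatewise maximum of $h$ on $Z$. Every $q>h(Z)+\delta$ is admissible. Conversely, the retractions of Section~\ref{sec:background} deform $O_Z\cap X_q$ into $Z\cap K_{q+\delta}$ inside $O_Z$. Since $\dim Z=k$ and $z$ involves every facet of $Z$, an admissible $q$ must satisfy $q>h(Z)-\delta$. Hence $|\psi_Z-\langle h(Z)\rangle|\le n\delta$. Define
\[
\Psi(\tau)=\psi_{\partial\Delta(\tau)}+\langle g(\tau)-g_*\rangle.
\]
By flatness, $|\Psi(\tau)-\langle h(\tau)\rangle|\le2n\delta$.

Let $E$ be a matrix of an endomorphism $e$. Suppose, for a contradiction, that $\tau'\ne\tau$, that $\mu=E_{\tau'\tau}$ is non-zero, and that $\Psi(\tau')\ge\Psi(\tau)$. Then $h(\tau')<h(\tau)+3\delta$ and $\langle h(\tau')\rangle\ge\langle h(\tau)\rangle-4n\delta$, so
\begin{equation}\label{eq:close}
|h(\tau')-h(\tau)|\le7n\delta<\tfrac1{10}.
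\end{equation}

\smallskip\noindent\emph{The cell $\tau'$ is a translate of $\tau$.}
If $k+2\le d$, take any cluster containing $\tau$ and any facet $\sigma$ of $\tau'$. If $k+1=d$, take the cluster of type (c) containing $\tau$, and let $\sigma$ be the wall of $\tau'$. By \eqref{eq:close}, $|c(\sigma)-c(\tau)|\le2N$, so \eqref{eq:cluster} holds. Its term indexed by $(\tau,\tau')$ is non-zero. So there is another non-zero term, indexed by $(\tau_1,\tau_1')$, with $\tau_1$ near $\tau$ and $\tau_1'$ near $\tau'$. From $h(\tau_1')<h(\tau_1)+3\delta$ and \eqref{eq:close} we get
\[
g(\tau_1')-g(\tau')\le g(\tau_1)-g(\tau)+\tfrac12.
\]
The first two coordinates give $\kappa(\tau_1')-\kappa(\tau')=\kappa(\tau_1)-\kappa(\tau)$. This number is non-zero, since otherwise $\tau_1=\tau$ and $\tau_1'=\tau'$. A non-zero integer is a difference of two powers of $2$ in at most one way, so $\kappa(\tau')=\kappa(\tau)$. Thus $\tau'=\tau+v$ with $0\ne v\in\Gamma$. By \eqref{eq:close} and flatness,
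\begin{equation}\label{eq:translate}
|c(\rho+v)-c(\rho')|\le\tfrac15\qquad\text{for all }\rho,\rho'\in R(\tau).
\end{equation}

\smallskip\noindent\emph{The entry $\mu$ propagates to the marker.}
Let $\rho,\rho'\in R(\tau)$ be near cells with $E_{\rho+v,\rho'}\ne0$. Then \eqref{eq:matrix}, \eqref{eq:translate} and \eqref{eq:antichain} force $\rho=\rho'$. Now consider a link, through a facet $\sigma$, in one of the chosen chains, and apply \eqref{eq:cluster} to its cluster and to the facet $\sigma+v$. As in Lemma~\ref{lem:diagonal}, only two terms remain, and they show that $E_{\rho+v,\rho}$ takes the same value on the two linked cells.

Hence $E_{\rho+v,\rho}=\mu$ for all cells $\rho$ of $\Delta(\tau)$. Let $Z=\partial\Delta(\tau)$ and $p=c(\tau)+5L/2$. Summing Lemma~\ref{lem:pairing} over the fundamental chain of $\Delta(\tau)$, we obtain, for every facet $\sigma$ of $Z$,
\begin{equation}\label{eq:marker}
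(\sigma+v)^*(e[z])=\mu\cdot(\text{coefficient of $\sigma$ in $z$})\qquad\text{at the index $p$}.
\end{equation}

\smallskip\noindent\emph{The translated sphere is born no later.}
Let $q$ be admissible for $Z$, with $\langle q\rangle<\psi_Z+\delta$. Since $q>h(Z)-\delta$, we have $q<h(Z)+2n\delta$. In particular, $q+2\delta\le p$ and $q_1+\delta<c_1(\tau)-\frac12$.

A simplex outside the marker that has a face in $Z$ or in $Z+v$ has $h_1\ge c_1(\tau)-\frac15$, so it is not in $K_{q+\delta}$. Therefore $Z\cap K_{q+\delta}$ and $(Z+v)\cap K_{q+\delta}$ are unions of components of $K_{q+\delta}$. Their preimages under the retraction $X_q\to K_{q+\delta}$ are $O_Z\cap X_q$ and $O_{Z+v}\cap X_q$. So these two sets are open and closed in $X_q$. On the homology of each, $r$ is the map to $H_k(O_Z)=H_k(Z)$ or to $H_k(O_{Z+v})=H_k(Z+v)$ induced by inclusion.

Choose $y\in H_k(O_Z\cap X_q)\subseteq M(q)$ with $r(y)=[z]$. Then $y=[z]$ in $M(p)$. Let $y'$ be the component of $ey$ in $H_k(O_{Z+v}\cap X_q)$. By \eqref{eq:marker}, $r(y')=\mu[z+v]$. As $\mu\neq0$, the index $q$ is admissible for $Z+v$.

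Letting $\langle q\rangle$ tend to $\psi_Z$ gives $\psi_{Z+v}\le\psi_Z$, and the inequality is strict by hypothesis. So $\Psi(\tau')-\Psi(\tau)=\psi_{Z+v}-\psi_Z<0$, the desired contradiction. \qed

\section{Brownian motion is indecomposable}\label{sec:brownian}

Brownian motion does not follow a global pattern at any scale, so we argue differently. We attach to each endomorphism a locally constant function on an open subset of the square, and show that certain parts of this set are connected.

Let $X=[0,1]$ and $M=H_0(f)$. The components of $X_q$ form a basis of $M(q)$, and $[t]$ denotes the component of $t$. Let
\[
\Omega=\{(t,s)\in X^2: f(s)\not\le f(t)\}.
\]
Given an endomorphism $e$ and $(t,s)\in\Omega$, choose $q$ with $t\in X_q$ and $s\notin X_q$. Let $\phi_e(t,s)$ be the sum of the coefficients in $e[t]\in M(q)$ of the components to the left of $s$. This does not depend on $q$, as one sees by comparing two choices with their coordinatewise minimum. If we take $q$ with $f_i(s)>q_i$ for some $i$, the same $q$ serves for all nearby pairs. Hence $\phi_e$ is locally constant on $\Omega$.

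Call $x\in X$ a \emph{pit} if it is an isolated point of $\{t:f(t)\le f(x)\}$. For a pit $x\in(0,1)$, the values $\phi_e^\pm(x)=\phi_e(x,x\pm\eta)$ are the same for all small $\eta>0$. The \emph{jump} of $e$ at $x$ is $J_e(x)=\phi_e^+(x)-\phi_e^-(x)$. It is linear in $e$, and the identity has jump $1$.

An interval $[a,b]$ is a \emph{rise} if, for some $i$, we have $f_i(a)<f_i(t)<f_i(b)$ for all $t\in(a,b)$. A \emph{fall} is a rise of $-f$.

\begin{lemma}\label{lem:jump}
If every point of $(0,1)$ is interior to arbitrarily short rises and to arbitrarily short falls, then $J_e$ takes the same value at all pits in $(0,1)$.
\end{lemma}

\begin{lemma}\label{lem:rises}
If $n\ge6$, then $f=B$ almost surely satisfies the hypothesis of Lemma~\ref{lem:jump}.
\end{lemma}

\begin{lemma}\label{lem:pit}
For $f=B$, almost surely every non-zero idempotent has jump $1$ at some pit in $(0,1)$.
\end{lemma}

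\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the Cameron--Martin theorem, we may assume that $u$ is constant, and hence that $u=0$. If $e$ and $1-e$ were both non-zero idempotents, Lemma~\ref{lem:pit} would give pits $x,y$ with $J_e(x)=1$ and $J_e(y)=0$. This contradicts Lemmas~\ref{lem:jump} and~\ref{lem:rises}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
The \emph{arch} of a rise $[a,b]$ is the set $(\{a\}\times(a,b])\cup([a,b)\times\{b\})$. It is a connected subset of $\Omega$, so $\phi_e$ is constant on it. If $[a,b]$ and $[a',b']$ are rises with $a<a'<b<b'$, their arches meet at $(a',b)$. If a pit $x$ is interior to a sufficiently short rise $[a,b]$, then $\phi_e$ takes the value $\phi_e(x,b)=\phi_e^+(x)$ on its arch.

Given pits $x<y$, cover $[x,y]$ by interiors of sufficiently short rises, and pass to a minimal finite subcover. Consecutive members overlap as above, so $\phi_e^+(x)=\phi_e^+(y)$. Using falls, with arches reflected in the diagonal, we likewise get $\phi_e^-(x)=\phi_e^-(y)$.
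\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rises}]
Extend $B$ to a two-sided Brownian motion. By symmetry, it suffices to find rises.

\smallskip\noindent\emph{An exploration.}
Let $W$ be a two-sided real Brownian motion with $W(0)=0$, and let $\rho>0$. Start with $a=b=0$ and the window $[y_-,y_+]=[-\rho,\rho]$. In odd steps, move $a$ to the left until $W(a)=y_-$. In even steps, move $b$ to the right until $W(b)=y_+$. After each step, enlarge the window just enough to contain $W([a,b])$.

Let $w_j$ be the width of the window after step $j$, with $w_0=2\rho$. If $j\ge2$, the endpoint that moves in step $j+1$ starts at a value at distance $w_j-w_{j-1}$ from its target. Let $\mathcal F_j$ record the first $j$ steps. The strong Markov property and the gambler's ruin formula give
\begin{equation}\label{eq:ruin}
\PP(w_{j+1}>y\mid\mathcal F_j)=\frac{w_j-w_{j-1}}{y}\qquad(j\ge2,\ y\ge w_j).
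\end{equation}
For $j=0,1$, the same probability is at most $w_j/y$. Thus $\EE\,w_2^{3/8}\le C\rho^{3/8}$ for an absolute constant $C$.

Let $V_j=(w_j-w_{j-1})\,w_j^{-5/8}$. For $j\ge2$, \eqref{eq:ruin} gives
\[
\EE[V_{j+1}\mid\mathcal F_j]=(w_j-w_{j-1})\int_{w_j}^\infty(y-w_j)\,y^{-21/8}\,dy=\Big(\frac85-\frac8{13}\Big)V_j=\frac{64}{65}V_j.
\]
Since $w_j^{3/8}-w_{j-1}^{3/8}\le V_j\le w_j^{3/8}$, the final width $w_\infty=\lim w_j$ satisfies
\begin{equation}\label{eq:moment}
\EE\,w_\infty^{3/8}\le65\,\EE\,w_2^{3/8}\le65\,C\rho^{3/8}.
\end{equation}
Moreover, $\PP(w_{j+1}>w_j)\le(2\rho)^{-3/8}\,\EE V_j$ tends to $0$, and nothing moves after a step $j\geq2$ that leaves the window unchanged. So the exploration almost surely terminates.

At termination, $W(a)=y_-\le-\rho$, $W(b)=y_+\ge\rho$, and $W([a,b])=[y_-,y_+]$. Almost surely, $W$ goes below $y_-$ immediately to the left of $a$, and above $y_+$ immediately to the right of $b$. Continuing to the first hitting times of $y_--\eta$ and $y_++\eta$, for small $\eta$, extends $[a,b]$ to a rise of $W$ that is longer by an arbitrarily small amount.

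\smallskip\noindent\emph{A union bound.}
Fix $w>0$, let $\eps=2^{-l}$, and let $\rho=\eps^{12/25}$. At each $t_0\in\eps\Z\cap[0,1]$, run the exploration for each of the $n$ independent processes $B_i(t_0+\cdot)-B_i(t_0)$. By \eqref{eq:moment} and Markov's inequality, the probability that all $n$ final widths exceed $w$ is $O(\rho^{3n/8})=O(\eps^{9n/50})$. There are $O(1/\eps)$ points $t_0$, and $9n/50>1$. By Borel--Cantelli, almost surely for all large $l$, every $t_0$ has a coordinate with final width at most $w$.

Since $B$ is locally $0.49$-H\"older, for large $l$ every coordinate varies by less than $\rho$ within distance $\eps$ of $t_0$. The interval found at $t_0$ therefore contains $[t_0-\eps,t_0+\eps]$. Finally, no coordinate of $B$ is constant on an interval. By compactness, an interval that meets $[0,1]$ and on which some coordinate varies by at most $w$ has length tending to zero with $w$, uniformly. Letting $w$ tend to zero along a sequence completes the proof.
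\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pit}]
We use two almost sure properties of $f=B$.

First, $0$ and $1$ are not pits. This follows from Blumenthal's zero--one law and time reversal.

Second, for every rational $p$, distinct local minimizers of $f_1$ on $Y_p=\{t:f_i(t)\le p_i\text{ for all }i\ge2\}$ have distinct values. To see this, condition on $f_2,\dots,f_n$, and take two disjoint closed rational intervals that meet $Y_p$. The minima of $f_1$ on their intersections with $Y_p$ differ by the increment of $f_1$ across the gap between the intervals, plus an independent variable. So they are almost surely distinct.

Now let $e\ne0$ be idempotent. Choose $q$ and a component of $X_q$ that $e$ does not send to zero. Choose a rational $p<q$ such that this component meets $\{f\le p\}$. Only finitely many components $W_1,\dots,W_m$ of $X_q$ meet this compact set, and the intersections are compact. Let $x_l$ minimize $f_1$ on $W_l\cap\{f\le p\}$. It is a local minimizer of $f_1$ on $Y_p$. So the values $f_1(x_l)$ are distinct, and
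\begin{equation}\label{eq:bottom}
W_l\cap\{f\le f(x_l)\}=\{x_l\}.
\end{equation}

The element $e[x_l]\in M(q)$ comes from $M(f(x_l)+\eta)$ for all small $\eta>0$. By compactness, each component appearing in it meets $\{f\le f(x_l)\}$, and so is some $W_{l'}$ with $f_1(x_{l'})\le f_1(x_l)$. Thus $e$ acts on the span of the $W_l$ by a non-zero idempotent triangular matrix. Some diagonal entry, say that of $W_l$, equals $1$.

By \eqref{eq:bottom}, $x=x_l$ is a pit, so $x\in(0,1)$. Take $\eta$ small, with $[x-\eta,x+\eta]\subseteq W_l$. For $q'$ slightly above $f(x)$, \eqref{eq:bottom} and compactness give $W_l\cap X_{q'}\subseteq(x-\eta,x+\eta)$. Computing in $M(q')$, the jump $J_e(x)$ is the total coefficient in $e[x]$ of the components contained in $W_l$. This is the diagonal entry $1$.
\end{proof}

\section{Consequences and limitations}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
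In any decomposition of $M=H_k(f)$ into non-zero summands, exactly one summand has torsion. Each of the others is non-zero at all large $q$, where $M(q)=H_k(X)$. So there are at most $1+\beta_k(X)$ summands. A decomposition with the largest possible number of summands consists of indecomposables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(1) Let $f$ be within $1/10$ of $(\theta,t)\mapsto(\cos\theta,-\cos\theta)$, and let $M=H_1(f)$. Let $U$ be the set of $q$ for which $M(q)\to H_1(X)$ is non-zero. It is open and upward closed, and all $q\in U$ satisfy $q>9/10$.

We claim that $U$ is closed under coordinatewise minima. Let $q,q'\in U$, with $q_1\le q_1'$ and $q_2'\le q_2$. An essential loop in $X_q$ contains a path crossing the sector $|\theta|\le\pi/3$, on which $f_2<0$. An essential loop in $X_{q'}$ contains a path crossing the sector $|\theta-\pi|\le\pi/3$, on which $f_1<0$. On the two remaining sectors, $f\le6/10$. Joining the two paths through these sectors gives a loop of winding number one in $X_{(q_1,q_2')}$. This proves the claim, so $U=\{q:q>p\}$ for some $p$.

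The classes in $M(p+1/m)$ that map to a fixed generator of $H_1(X)$ form an inverse system of non-empty affine spaces. Its transition maps have finite-dimensional images, so it satisfies the Mittag-Leffler condition and has non-empty limit. An element of the limit is a section of $M\to M/\tor M$. Hence $M\cong\tor M\oplus M/\tor M$, with $M/\tor M\neq0$. For generic $f$, Theorem~\ref{thm:A} and Corollary~\ref{cor:count} show that there are exactly two indecomposable summands.

\smallskip
For (2) and (3), call $t\in[0,1]$ a \emph{record} if $f(s)\le f(t)$ for all $s\le t$. Call $[s,t]$ a \emph{dip} if $0<s<t$ are records, $f\ge f(0)$ on $[s,t]$, and $f_1$ is not monotone on $[s,t]$. Given a dip, set $e[x]=[x]-[0]$ for $x\in[s,t]$, and $e[x]=0$ otherwise. A component of $X_q$ that meets both $[s,t]$ and its complement contains a record, and hence contains $0$. So $e$ is a well-defined endomorphism of $H_0(f)$. It is idempotent and kills $[0]$. It is non-zero, because $f_1(x)<f_1(x')$ for some $s\le x'<x\le t$, so that $[x]\ne[0]$ just above $f(x)$. Disjoint dips give orthogonal idempotents. Thus $m$ disjoint dips give more than $m$ summands.

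(2) Take a smooth real function $w$ with $m$ disjoint dips, such that $w>w(0)$ on the dips and such that, at each endpoint $t$ of a dip, $w'(t)>0$ and $w(s)<w(t)$ for all $s<t$. These intervals are dips of every function that is $C^1$-close to $(w,\dots,w)$.

(3) If the correlation is $\varrho$, a linear map turning $B$ into standard Brownian motion turns the quadrant into a cone of angle $\theta=\arccos(-\varrho)\in(\pi/2,\pi)$. By \cite{LG87}, the times at which the entire past lies in the translate of such a cone with vertex at the current position form the closed range of a stable subordinator of index $1-\pi/(2\theta)$. So almost surely some record $t_0\in(0,1)$ is an accumulation point of records. Both coordinates of $B(t_0)$ are running maxima, and hence are positive. As $B_1$ is nowhere monotone, there are infinitely many disjoint dips near $t_0$.
\end{proof}

\end{document}
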